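\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\Tors}{\mathbf{Tors}}
\newcommand{\forg}[1]{\lfloor#1\rfloor}
\newcommand{\psig}[1]{|#1\rceil}
\newcommand{\tw}[2]{{}^{#1}\!#2}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title[Cohomology with coefficients in difference algebraic groups]{A comparison theorem for cohomology with coefficients in difference algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

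\subsection{Cohomology of difference schemes}

Let $A$ be a commutative ring with an endomorphism $\sigma$, let $X=\spec A$ be the associated difference scheme, and write $\forg{X}$ for its underlying scheme. Given a scheme topology $\tau$, Toma\v{s}i\'c \cite{T} constructs a topos $X_\tau$, whose objects can be described as sheaves $N$ on $\forg{X}_\tau$ with a map $N\to\sigma_*N$. His calculations rest on the \emph{comparison theorem} \cite[20.5]{T}, found independently by Cha{\l}upnik and Kowalski \cite{CK}. For an abelian group $N$ in $X_\tau$, it gives exact sequences
\begin{equation}\label{old}
0\to \tH^{n-1}(\forg{X}_\tau,\forg{N})_\sigma\to \tH^n(X_\tau,N)\to \tH^n(\forg{X}_\tau,\forg{N})^\sigma\to 0.
\end{equation}

\subsection{In search of coefficients}

The most natural coefficients are the groups $G$ defined by difference equations, such as
$$
\{g\in\mathbb{G}_m:\sigma(g)^2=g^3\}.
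$$
They fall outside \eqref{old} for two reasons. The structure map $\varphi:\forg{G}\to\tw{\sigma}{G}$ into the twist of $\forg{G}$ points in the wrong direction, and $\forg{G}$ is usually not of finite type.

Cha{\l}upnik and Kowalski overcome the first difficulty for groups of finite type. Bachmayr and Wibmer \cite{BW1} treat all difference algebraic groups, but only in degree one. The relation between their cohomology sets and topos cohomology is left open in \cite[22.2]{T}. We show in \ref{failure} that the two can disagree, so a different topos is needed.

\subsection{Comparison for difference groups}

We use the topos $X_\fl$ of sheaves on difference $A$-algebras with faithfully flat covers, and its classical counterpart $\forg{X}_\fl$. Both come in an fpqc and a pro-fppf version, see \ref{sites}.

{\bf Arbitrary operators.} Replace $\sigma$ by an action of any monoid $M$, and let $G$ be a commutative affine difference group scheme, flat over $A$ (pro-fppf in the second version). Theorem~\ref{comparison} gives a spectral sequence
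$$
E_2^{p,q}=\tH^p\Big(M,\bigoplus_{m\in M}\tH^q(\forg{X}_\fl,\tw{m}{G})\Big)\Rightarrow \tH^{p+q}(X_\fl,G).
$$
No finiteness is assumed, and flatness cannot be dropped. The same theorem contains \eqref{old} for $\tau=\fppf$ as a special case.

{\bf Reduction to algebraic groups.} The schemes $\tw{m}{G}$ are still of infinite type, and one would like an answer in terms of ordinary algebraic groups. Let $k$ be a field with $r$ commuting endomorphisms, let $G$ be a commutative affine difference algebraic group over $k$, and let the algebraic group $G[s]$ be its Zariski closure of order $s$. Write $\psig{H}$ for an algebraic group $H$ regarded as a difference algebraic group. Theorem~\ref{syzygy} is an analogue of Hilbert's syzygy theorem: for all large $s$ there is an exact sequence
$$
0\to G\to\psig{G[s]}\to\prod_{i}\psig{\tw{\sigma_i}{G[s-1]}}\to\cdots\to\psig{\tw{\sigma_1\cdots\sigma_r}{G[s-r]}}\to0.
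$$
The length $r$ is optimal. For one operator and any affine $X$ over $k$, we obtain in the pro-fppf version a long exact sequence
\begin{multline}\label{new}
\cdots\to\tH^n(X_\fl,G)\to\tH^n(\forg{X}_\fppf,G[s])\\
\to\tH^n(\forg{X}_\fppf,\tw{\sigma}{G[s-1]})\to\tH^{n+1}(X_\fl,G)\to\cdots.
\end{multline}

{\bf Non-commutative groups.} Theorem~\ref{torsors} is the corresponding statement without commutativity. For every $r$ and every affine difference algebraic group $G$, the groupoid of $G$-torsors is described by torsors of the three algebraic groups $G[s]$, $G[s-1]$ and $G[s-2]$.

These results hold in every characteristic, and the endomorphisms need not be invertible. We deduce a sharp vanishing theorem and two finiteness theorems for the cohomology of difference fields.

\subsection{Organisation of the material}

Sections~\ref{s:flat} and~\ref{s:comp} deal with a general monoid. In Sections~\ref{s:res} and~\ref{s:tors} we specialise to commuting endomorphisms of a field, and Section~\ref{s:app} contains the applications. The connections with earlier work are explained in Section~\ref{s:lit}.

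\subsection{Scope}

All schemes and group schemes are affine. For difference algebraic groups, the two versions of the flat topology give the same cohomology in degrees $0$ and $1$. We prove the comparison theorem for each version, but we do not prove that they agree in higher degrees.

\section{The flat topos of a difference scheme}\label{s:flat}

\subsection{Difference algebras and twists}\label{twists}

Let $M$ be a monoid. A \emph{difference ring} is a commutative ring with a left action of $M$ by ring endomorphisms. We fix a difference ring $A$, and let $X=\spec A$.

For an ordinary $A$-algebra $\iota:A\to S$ and $n\in M$, let $S_n$ be the ring $S$ with structure map $\iota\circ n$. The \emph{twist} of a functor $F$ on $A$-algebras is
$$
\tw{n}{F}(S)=F(S_n).
$$
For schemes, this is base change along $n:A\to A$.

The forgetful functor $\forg{\,}$ from difference $A$-algebras to $A$-algebras preserves products and tensor products. Its left adjoint is
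$$
B\mapsto A\{B\}=\bigotimes_{n\in M}(B\otimes_{A,n}A),
$$
where $m$ acts by sending the factor indexed by $n$ to the one indexed by $mn$. Its right adjoint is $S\mapsto S^M$, with the action $(mx)(n)=x(nm)$ and the structure map $a\mapsto(\iota(na))_{n}$.

\subsection{Flat sites}\label{sites}

The word \emph{cover} refers to one of the following two classes of ring maps $R\to R'$, chosen once and for all:
\begin{enumerate}
\item (\emph{fpqc case}) the faithfully flat maps;
\item (\emph{pro-fppf case}) the filtered colimits of faithfully flat finitely presented $R$-algebras.
\end{enumerate}
Both classes are stable under base change, composition, finite products, and filtered colimits of $R$-algebras. For the second class, this follows from two standard facts. The map $R\to R'$ is a cover if and only if every map to $R'$ from a finitely presented $R$-algebra factors through an fppf one. Moreover, an fppf algebra over a filtered colimit of rings comes from an fppf algebra over one of them \cite[8.8.2, 8.10.5, 11.2.6]{EGA}.

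Consequently, an arbitrary tensor product of covers of $R$ is a cover. So is a retract of a cover, being the colimit of the iterates of an idempotent.

Fix an infinite cardinal $\kappa$ bounding the sizes of $M$, of $A$, and of the coordinate rings of the groups under discussion. A finite family $\{R\to R_j\}$ is a \emph{covering} if $R\to\prod_jR_j$ is a cover of the underlying rings. We write
$$
X_\fl\ \ \text{ and }\ \ \forg{X}_\fl
$$
for the resulting topoi of sheaves on difference $A$-algebras and on ordinary $A$-algebras of size at most $\kappa$. Sheaves preserve finite products, so a covering can always be replaced by a single cover. Representable functors are sheaves by faithfully flat descent.

For $F\in\forg{X}_\fl$, we define $\psig{F}\in X_\fl$ by
$$
\psig{F}(R)=F(\forg{R}).
$$
If $F=\spec B$, then $\psig{F}$ is represented by $A\{B\}$, and its underlying scheme is $\prod_n\tw{n}{F}$.

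\begin{lemma}\label{basic}
\begin{enumerate}
\item For a family of at most $\kappa$ abelian sheaves $F_j$ in $\forg{X}_\fl$, we have $\tH^q(\forg{X}_\fl,\prod_jF_j)=\prod_j\tH^q(\forg{X}_\fl,F_j)$.
\item The functor $F\mapsto\psig{F}$ is exact on abelian sheaves, and
$$\tH^q(X_\fl,\psig{F})\simeq\tH^q(\forg{X}_\fl,F).$$
\item In the pro-fppf case, let $N$ be an abelian sheaf on the fppf site of finitely presented $A$-algebras. Extend it by $N(S)=\varinjlim_{B\to S}N(B)$, with $B$ finitely presented. This defines an exact functor into abelian sheaves in $\forg{X}_\fl$, and
$$\tH^q(\forg{X}_\fl,N)\simeq\tH^q(\forg{X}_\fppf,N).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $F_j\to F_j'$ are epimorphisms and $x_j\in F'_j(S)$. Each $x_j$ lifts over a cover $S^{(j)}$, so they all lift over the cover $\bigotimes_jS^{(j)}$. Thus these products are exact, and a product of injective resolutions is an injective resolution.

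(2) Left exactness is clear. Let $F\to F'$ be an epimorphism, $R$ a difference algebra and $x\in F'(\forg{R})$. Then $x$ lifts over an ordinary cover $\forg{R}\to B$, hence over $R\{B\}$. The latter is a difference algebra, and it is a cover of $R$ as a tensor product of base changes of $B$. This proves exactness.

We now use Cartan's criterion \cite[Tag 03F9]{Stacks}: a sheaf whose higher \v{C}ech cohomology vanishes for all coverings has no higher cohomology. If $F$ is injective, $\psig{F}$ satisfies this hypothesis, because its \v{C}ech complexes are \v{C}ech complexes of $F$. Thus $\psig{\,}$ takes an injective resolution to an acyclic resolution with the same global sections.

(3) The extension preserves finite products and filtered colimits. By the facts recalled in \ref{sites}, its augmented \v{C}ech complex for any cover is obtained by filtered colimits from those of $N$ for fppf covers of finitely presented algebras. Hence the extension is a sheaf, and it satisfies Cartan's criterion when $N$ is injective. Extension preserves kernels, and it preserves epimorphisms because each section comes from a finitely presented algebra. We conclude as in (2).
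\end{proof}

\section{Comparison to cohomology of the underlying scheme}\label{s:comp}

\subsection{Graded bimodules}\label{bimod}

A \emph{graded bimodule} is an abelian group $V=\bigoplus_{m\in M}V_m$ with commuting left and right actions of $M$, such that $nV_mn'\subseteq V_{nmn'}$. Following \cite{Leech} and \cite{BaW}, we let $\tH^p(M,V)$ be the cohomology of the complex
$$
C^p(V)=\prod_{m_1,\dots,m_p}V_{m_1\cdots m_p},
$$
whose differential is
\begin{multline*}
(dc)(m_1,\dots,m_{p+1})=m_1c(m_2,\dots,m_{p+1})+\sum_{j=1}^p(-1)^jc(\dots,m_jm_{j+1},\dots)\\
+(-1)^{p+1}c(m_1,\dots,m_p)m_{p+1}.
\end{multline*}

Suppose that $M=\N^r$, with generators $\sigma_1,\dots,\sigma_r$. For $I\subseteq\{1,\dots,r\}$, put $\sigma_I=\prod_{i\in I}\sigma_i$. The \emph{Koszul complex} is
$$
K^p(V)=\prod_{|I|=p}V_{\sigma_I},\qquad (dv)_J=\sum_{t=0}^p(-1)^t\big(\sigma_{j_t}v_{J\setminus j_t}-v_{J\setminus j_t}\sigma_{j_t}\big),
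$$
where $J=\{j_0<\dots<j_p\}$. It is homotopy equivalent to $C(V)$, naturally in $V$. Indeed, the bar resolution of $\Z[M]$ and its Koszul resolution on the elements $\sigma_i\otimes1-1\otimes\sigma_i$ both consist of free graded bimodules, so they are homotopy equivalent. Taking degree-preserving bimodule maps into $V$ gives $C(V)$ and $K(V)$.

\subsection{Two-sided sheaves}\label{twosided}

A \emph{two-sided sheaf} is a family $F=(F_m)_{m\in M}$ of abelian sheaves in $\forg{X}_\fl$, together with a graded bimodule structure on $\bigoplus_mF_m(\forg{R})$ which is functorial in the difference $A$-algebra $R$. Applying \ref{bimod} to each $R$, we obtain its \emph{Lang complex} $C(F)$ in $X_\fl$, with
$$
C^p(F)=\prod_{m_1,\dots,m_p}\psig{F_{m_1\cdots m_p}}.
$$
For $M=\N^r$, we also have the homotopy equivalent complex $K(F)$. There are two basic examples.

{\bf Difference groups.} Let $G$ be a commutative group represented by a difference Hopf algebra $\cO(G)$ over $A$, and write $\tw{m}{G}$ for the twist of $\forg{G}$. An element of $\tw{m}{G}(\forg{R})$ is a ring map $f:\cO(G)\to R$ which restricts to $\iota\circ m$ on $A$. The rule
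$$
nfn'=n\circ f\circ n'
$$
makes $(\tw{m}{G})_m$ a two-sided sheaf, and we write $C(G)$ for its Lang complex. The right action comes from the structure maps $\varphi_n:\forg{G}\to\tw{n}{G}$, and the kernel of $C^0(G)\to C^1(G)$ is $G$.

{\bf Equivariant sheaves.} Let $M=\N$, and take pro-fppf covers. By \cite[20.5]{T}, an abelian group $N$ in $X_\fppf$ is a sheaf in $\forg{X}_\fppf$ with natural maps $N(B)\to N(\varsigma B)$, where $\varsigma B=B\otimes_{A,\sigma}A$. We use the big site, as in \ref{basic}(3). For a difference algebra $R$, composing with the map induced by $\varsigma R\to R$ gives an endomorphism $\sigma$ of $N(\forg{R})$. We put $F_m=N$ for all $m$, with this left action and the identity maps as the right action, and write $C(N)$ for the Lang complex.

\begin{theorem}\label{comparison}
Let $M$ be any monoid and $X$ an affine difference scheme.
\begin{enumerate}
\item For each two-sided sheaf $F$, there is a spectral sequence
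$$
E_2^{p,q}=\tH^p\Big(M,\bigoplus_m\tH^q(\forg{X}_\fl,F_m)\Big)\Rightarrow\tH^{p+q}(X_\fl,C(F)).
$$
\item Let $G$ be a commutative difference group such that $A\to\cO(G)$ is a cover (in the fpqc case, this just says that $G$ is flat). Then $C(G)$ is a resolution of $G$, so
$$\tH^n(X_\fl,C(G))\simeq\tH^n(X_\fl,G).$$
\item For $M=\N$, pro-fppf covers and an abelian group $N$ in $X_\fppf$,
$$\tH^n(X_\fl,C(N))\simeq\tH^n(X_\fppf,N).$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The two actions are morphisms between the sheaves $\psig{F_m}$. By \ref{basic}(2), they make $V^q=\bigoplus_m\tH^q(\forg{X}_\fl,F_m)$ a graded bimodule. Since $\psig{\,}$ preserves products, \ref{basic}(1) identifies the complex $\tH^q(X_\fl,C^\bullet(F))$ with $C^\bullet(V^q)$. The claim is now the hypercohomology spectral sequence.

(2) The sheaf $C^p=C^p(G)$ is represented by a tensor product of difference algebras $A\{\cO(\tw{m}{G})\}$. As a ring, this is a tensor product of base changes of $\cO(G)$, so it is a cover of $A$. The kernel $Z^p$ of $d:C^p\to C^{p+1}$ is also representable, and $Z^0=G$.

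We claim that the complex of \emph{underlying} group schemes $\forg{C^\bullet}$ is split exact in positive degrees. For an ordinary $A$-algebra $S$, the right adjoint from \ref{twists} gives $\forg{C^p}(S)=C^p(S^M)$, and we have
$$
\tw{m}{G}(S^M)=\prod_{n\in M}\tw{nm}{G}(S).
$$
Hence a point of $\forg{C^p}(S)$ is a family $c(n;m_1,\dots,m_p)\in\tw{nm_1\cdots m_p}{G}(S)$, and
\begin{multline*}
(dc)(n;m_1,\dots,m_{p+1})=c(nm_1;m_2,\dots,m_{p+1})\\
+\sum_{j=1}^p(-1)^jc(n;\dots,m_jm_{j+1},\dots)+(-1)^{p+1}c(n;m_1,\dots,m_p)m_{p+1}.
\end{multline*}
For $p\geq1$, define a homomorphism of group schemes $h:\forg{C^p}\to\forg{C^{p-1}}$ by
$$
(hc)(n;m_1,\dots,m_{p-1})=c(1;n,m_1,\dots,m_{p-1}).
$$
The first term in the expansion of $(hdc)(n;m_1,\dots,m_p)$ is $c(n;m_1,\dots,m_p)$, and the remaining terms add up to $-(dhc)(n;m_1,\dots,m_p)$. Thus $hd+dh=\mathrm{id}$, as claimed.

It follows that $\forg{C^p}\simeq\forg{Z^p}\times\forg{Z^{p+1}}$ for $p\geq0$, with $d$ the second projection. The algebra $\cO(Z^p)$ is a retract of $\cO(C^p)$, hence a cover of $A$. By base change, $d:C^p\to Z^{p+1}$ is a cover. Since $d$ is a morphism of difference schemes, it is an epimorphism in $X_\fl$, and $C(G)$ is a resolution of $G$.

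(3) By \ref{basic}, the complex $K(N)=(\psig{N}\xrightarrow{\sigma-1}\psig{N})$ is an exact functor of $N$. Its hypercohomology is therefore a $\delta$-functor, whose term of degree zero is $N(A)^\sigma=\tH^0(X_\fppf,N)$. It suffices to show that it is effaceable.

Embed $\forg{N}$ in an injective sheaf $J_0$. By adjunction, $N$ embeds in the equivariant sheaf $J=\prod_{j\geq0}J_0\circ\varsigma^j$, endowed with the shift. Each $J_0\circ\varsigma^j$ is a direct image of $J_0$ under a morphism of topoi, so $\forg{J}$ is injective. By \ref{basic}, the hypercohomology of $K(J)$ is then the cohomology of $\sigma-1:J(A)\to J(A)$. This map is surjective, since $\sigma$ is the shift on $J(A)=J_0(A)^{\N}$.
\end{proof}

\subsection{The case of one operator}\label{oneop}

For any $M$, the left action of $n$ on $\tH^q(\forg{X}_\fl,\tw{m}{G})$ is the usual pullback along $n$. Indeed, for every sheaf $F$, the $A$-algebra maps $n:R\to R_n$ give a morphism $\psig{F}\to\psig{\tw{n}{F}}$. The induced morphism of $\delta$-functors agrees with the pullback in degree zero, hence in all degrees.

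For $M=\N$, the spectral sequence has two columns. In case (3) it yields \eqref{old}. In case (2), it yields the long exact sequence
\begin{equation}\label{lang}
\cdots\to\tH^n(X_\fl,G)\to\tH^n(\forg{X}_\fl,\forg{G})\xrightarrow{\sigma^*-\varphi_*}\tH^n(\forg{X}_\fl,\tw{\sigma}{G})\to\cdots.
\end{equation}

\begin{example}
Flatness is needed for \eqref{lang}. Let $A=\mathbb{Q}[t]$ with $\sigma(t)=0$, and let $G$ be the subgroup $\spec A[y]/(ty)$ of the additive group, with $\sigma(y)=0$. Then $\forg{G}$ vanishes on all flat $A$-algebras. In particular, all \v{C}ech cocycles for covers of $A$ vanish, so $\tH^1(X_\fl,G)=0$. However, $\tw{\sigma}{G}=\mathbb{G}_a$, so \eqref{lang} would embed $A$ into $\tH^1(X_\fl,G)$.
\end{example}

\section{Resolutions of difference algebraic groups}\label{s:res}

From now on $M=\N^r$, the base $A$ is a difference algebra over a difference field $k$, and $G$ is a \emph{difference algebraic group} over $k$, i.e., $\cO(G)$ is finitely generated as a difference $k$-algebra. We assume commutativity of $G$ only when we say so. We write $e_i$ for the basis vectors of $\N^r$, put $e_I=\sum_{i\in I}e_i$, and abbreviate the twists by $\sigma^\alpha$, $\sigma_i$, $\sigma_I$ to left superscripts $\alpha$, $i$, $I$.

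\subsection{Affine group schemes}\label{affgp}

We recall some facts on affine group schemes over a field, see \cite[3.3 and Chapters 14--16]{Wa}. Each is the filtered limit of its algebraic quotients. A \emph{quotient map}, i.e., a homomorphism which is injective on coordinate rings, is faithfully flat, and the usual isomorphism theorems hold. The commutative affine group schemes form an abelian category. Filtered limits in it are exact, because filtered colimits of injective ring maps are injective.

A quotient map $E\to E/N$ is a cover in either sense. Indeed, as $E/N'$ runs over the algebraic quotients of $E$, it is the limit of the fppf morphisms
$$
E/(N\cap N')\simeq E/N\times_{E/NN'}E/N'\to E/N.
$$
In particular, \ref{comparison}(2) applies to every commutative $G$.

\subsection{Truncations}\label{trunc}

Choose a finitely generated Hopf subalgebra $\cO(H)\subseteq\cO(G)$ containing a set of difference generators. For $D\subseteq\N^r$, let $G_D$ be the quotient of $\forg{G}$ given by
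$$
\cO(G_D)=k[\sigma^\alpha\cO(H):\alpha\in D].
$$
It is a closed subgroup of $\prod_{\alpha\in D}\tw{\alpha}{H}$. The \emph{Zariski closure of order $s$} is the algebraic group
$$
G[s]=G_{\{\alpha:|\alpha|\leq s\}},
$$
which is trivial for $s<0$. We write $\pi$ for any of the quotient maps $G_D\to G_E$ with $E\subseteq D$.

Order $\N^r$ by the degree $|\alpha|$, and lexicographically within each degree. This order has type $\omega$ and is compatible with addition. If $D$ is an initial segment, so is
$$
D_I=\{\alpha\in\N^r:\alpha+e_I\in D\}\subseteq D.
$$
Since $\sigma_i\cO(G_{D_i})\subseteq\cO(G_D)$, the structure maps of $G$ induce commuting homomorphisms
$$
\varphi_i:G_D\to\tw{i}{G_{D_i}},
$$
which are compatible with $\pi$ and act on coordinates as shifts. Finally, let
$$
L_\alpha=\ker(G_{\leq\alpha}\to G_{<\alpha})\subseteq\tw{\alpha}{H},
$$
and put $L_\alpha=1$ for $\alpha\in\Z^r\setminus\N^r$. For $\alpha\in\N^r$, the map $\varphi_i$ takes $L_{\alpha+e_i}$ into $\tw{i}{L_\alpha}$. It is the identity on the last coordinate, so it is an inclusion of closed subgroups of $\tw{\alpha+e_i}{H}$.

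\begin{lemma}\label{stab}
There exists $c\in\N$ such that $\varphi_i:L_\gamma\to\tw{i}{L_{\gamma-e_i}}$ is an isomorphism for all $i$ and all $\gamma\in\Z^r$ with $\gamma_i>c$.
\end{lemma}

\begin{proof}
If $\gamma$ has a negative coordinate, both groups are trivial, so we only consider $\gamma\in\N^r$. Let $k^*$ be the colimit of $k$ along the iterates of $\sigma_1\cdots\sigma_r$. It is a field extension of $k$ on which the $\sigma_i$ are commuting automorphisms. Base change along $\sigma^{-\alpha}:k\to k^*$ takes $\tw{\alpha}{H}$ to $H_{k^*}$, and $L_\alpha$ to a closed subgroup $\Lambda_\alpha\subseteq H_{k^*}$. By \ref{trunc}, we have $\Lambda_{\alpha+e_i}\subseteq\Lambda_\alpha$, with equality if and only if $L_{\alpha+e_i}=\tw{i}{L_\alpha}$.

If the lemma fails, there are an index $i$ and a sequence $\gamma^{(n)}$ with positive, strictly increasing $i$-th coordinates such that $\Lambda_{\gamma^{(n)}}\neq\Lambda_{\gamma^{(n)}-e_i}$. Passing to a subsequence, we may assume that the other coordinates are non-decreasing. Then $\gamma^{(n+1)}-e_i-\gamma^{(n)}\in\N^r$, so
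$$
\Lambda_{\gamma^{(n)}}\supseteq\Lambda_{\gamma^{(n+1)}-e_i}\supsetneq\Lambda_{\gamma^{(n+1)}}
$$
for all $n$. This is impossible in the noetherian scheme $H_{k^*}$.
\end{proof}

We fix such a constant $c$ for the rest of the paper.

\begin{lemma}\label{step}
Let $\gamma\in\N^r$ with $|\gamma|>rc$, and choose $i$ with $\gamma_i>c$. Let $D=\{\alpha<\gamma\}$ and $D'=\{\alpha\leq\gamma\}$.
\begin{enumerate}
\item For $j\notin I$, we have $D'_{I\cup j}\subseteq D_I$.
\item The kernel of $G_{D'_I}\to G_{D_I}$ is $L_{\gamma-e_I}$.
\item For $i\notin I$, the following square is a pullback:
$$
\begin{tikzcd}
G_{D'_I}\arrow[r,"\varphi_i"]\arrow[d,"\pi"'] & \tw{i}{G_{D'_{I\cup i}}}\arrow[d,"\pi"]\\
G_{D_I}\arrow[r,"\varphi_i"] & \tw{i}{G_{D_{I\cup i}}}.
\end{tikzcd}
$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha+e_I+e_j\leq\gamma$, then $\alpha+e_I<\gamma$, which is (1). If $\gamma-e_I\notin\N^r$, then $D'_I=D_I$. Otherwise $D'_I=\{\alpha\leq\gamma-e_I\}$ and $D_I=\{\alpha<\gamma-e_I\}$. This proves (2). In (3), the vertical arrows are quotient maps, and $\varphi_i$ is an isomorphism between their kernels by (2) and \ref{stab}.
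\end{proof}

\begin{theorem}\label{syzygy}
Suppose that $G$ is commutative and $s\geq rc$. There is an exact sequence in $X_\fl$
$$
0\to G\to K_s^0\to K_s^1\to\cdots\to K_s^r\to0,\qquad K_s^p=\prod_{|I|=p}\psig{\tw{I}{G[s-p]}},
$$
whose differential is the Koszul differential of the operators $\sigma_j\pi-\varphi_j$. Consequently, in the pro-fppf case, there is a spectral sequence
$$
E_1^{p,q}=\bigoplus_{|I|=p}\tH^q(\forg{X}_\fppf,\tw{I}{G[s-p]})\Rightarrow\tH^{p+q}(X_\fl,G).
$$
In the fpqc case, the same holds with $\forg{X}_\fl$ in place of $\forg{X}_\fppf$.
\end{theorem}

\begin{proof}
We work with difference groups over $k$. For an initial segment $D$, let
$$
K_D^p=\prod_{|I|=p}\psig{\tw{I}{G_{D_I}}}.
$$
An $R$-point of the factor indexed by $I$ is a $\sigma_I$-semilinear ring map $v:\cO(G_{D_I})\to R$. Both $\sigma_j\circ v$ and $v\circ\sigma_j$ are defined on $\cO(G_{D_{I\cup j}})$. Hence the formula of \ref{bimod} makes $K_D$ a quotient complex of $K(G)$. We have $K(G)=\varprojlim K_D$, with $D$ finite, and $K_s=K_{\{|\alpha|\leq s\}}$.

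Take $\gamma$, $i$, $D$ and $D'$ as in \ref{step}. The morphism $K_{D'}\to K_D$ is a quotient map in each degree. By \ref{step}(2), its kernel has terms
$$
\prod_{|I|=p}\psig{\tw{I}{L_{\gamma-e_I}}}.
$$
By \ref{step}(1), the operators $\sigma_j\pi$ vanish on this kernel, so it is the Koszul complex of the operators $-\varphi_j$. Separate the sets $I$ that contain $i$ from those that do not. This exhibits the kernel, up to shift and signs, as the cone of the morphism $\varphi_i$ between two Koszul complexes in the remaining operators. That morphism is an isomorphism by \ref{stab}, so the kernel is contractible.

Thus $\forg{K_{D'}}\to\forg{K_D}$ is a quasi-isomorphism of complexes of affine group schemes. This holds for every $\gamma$ with $|\gamma|>s$. Since filtered limits are exact, $\forg{K(G)}\to\forg{K_s}$ is a quasi-isomorphism. By \ref{bimod} and the proof of \ref{comparison}(2), $\forg{K(G)}$ is a resolution of $\forg{G}$, and therefore so is $\forg{K_s}$.

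Hence $G=\ker(K^0_s\to K^1_s)$, and each $K^p_s\to\ker(K^{p+1}_s\to K^{p+2}_s)$ is a quotient map on underlying schemes. By \ref{affgp}, it is a cover, so its base change to $A$ is an epimorphism in $X_\fl$. This proves exactness. The spectral sequence is the hypercohomology spectral sequence of $K_s$, evaluated by \ref{basic}.
\end{proof}

For $r=1$, the spectral sequence is the long exact sequence \eqref{new}.

\section{Torsors of difference algebraic groups}\label{s:tors}

\subsection{Truncated torsors}

A \emph{$G$-torsor over $X$} is a faithfully flat affine difference $X$-scheme $P$ with a right action of $G$ such that $P\times_kG\to P\times_XP$ is an isomorphism. We write $\Tors(X,G)$ for the groupoid of torsors.

Let $D$ be an initial segment. For a $G_D$-torsor $P$ over $\forg{X}$ and $E\subseteq D$, let $\pi:P\to P_E$ be the map to the induced $G_E$-torsor. Suppose that we are given $\forg{X}$-morphisms
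$$
\theta_j:P\to\tw{j}{P_{D_j}},\qquad j=1,\dots,r,
$$
equivariant along $\varphi_j$. For each initial segment $E\subseteq D$, they descend to maps $\theta_j:P_E\to\tw{j}{P_{E_j}}$, because $G_D\to\tw{j}{G_{E_j}}$ factors through $G_E$. We call $(P,\theta)$ a \emph{$D$-torsor} if, for $j\neq l$,
$$
\theta_l\theta_j=\theta_j\theta_l:P\to\tw{\{j,l\}}{P_{D_{\{j,l\}}}}.
$$
Here and below, a map and its twists are denoted by the same letter. We obtain groupoids $\Tors_D(X,G)$ and truncation functors $P\mapsto P_E$ between them. For $D=\N^r$, the maps $\theta_j$ are exactly a difference structure on $P$ compatible with the action, so
$$
\Tors_{\N^r}(X,G)=\Tors(X,G).
$$

\begin{theorem}\label{torsors}
Let $G$ be any difference algebraic group, and let $s\geq rc$. For every affine difference scheme $X$ over $k$, truncation is an equivalence
$$
\Tors(X,G)\simeq\Tors_{\{|\alpha|\leq s\}}(X,G).
$$
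Thus a $G$-torsor amounts to a $G[s]$-torsor $P$ on $\forg{X}$ with isomorphisms of $\tw{j}{G[s-1]}$-torsors $\varphi_{j*}P\simeq\sigma_j^*\pi_*P$, which commute pairwise at the level of $G[s-2]$.
\end{theorem}

\begin{proof}
A $\forg{G}$-torsor is the limit of its finite truncations, as one sees after a base change that trivialises it. Conversely, the limit of a compatible system of $D$-torsors is faithfully flat, and hence a $G$-torsor. So $\Tors(X,G)$ is the $2$-limit of the groupoids $\Tors_D(X,G)$ with $D$ finite. It is therefore enough to show that
$$
\Tors_{D'}(X,G)\to\Tors_D(X,G)
$$
is an equivalence for $\gamma$, $i$, $D$, $D'$ as in \ref{step}. We omit the twists from the notation.

For $i\notin I$, consider the map
\begin{equation}\label{square}
(\pi,\theta_i):P_{D'_I}\to P_{D_I}\times_{P_{D_{I\cup i}}}P_{D'_{I\cup i}}.
\end{equation}
It is defined when $P$ is a $D'$-torsor. It is also defined when $P$ is a $D$-torsor and $I\neq\emptyset$, since then $D'_I\subseteq D$. In both cases it is an isomorphism. Indeed, after a faithfully flat base change, the choice of a point of $P_{D'_I}$ reduces the claim to \ref{step}(3).

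Given a $D$-torsor $P$, form the pullback of $\theta_i$ and $\pi$,
$$
P'=P\times_{P_{D_i}}P_{D'_i},
$$
with projections $u:P'\to P$ and $\theta'_i:P'\to P_{D'_i}$. The map $u$ is faithfully flat. By \ref{step}(3) for $I=\emptyset$, the scheme $P'$ is a $G_{D'}$-torsor, and $u$ identifies $P'_D$ with $P$.

For $j\neq i$, we have
$$
\theta_i\theta_ju=\theta_j\theta_iu=\theta_j\pi\theta'_i=\pi\theta_j\theta'_i.
$$
Hence \eqref{square} for $I=\{j\}$ gives a unique map $\theta'_j:P'\to P_{D'_j}$ satisfying
\begin{equation}\label{char}
\pi\theta'_j=\theta_ju,\qquad\theta_i\theta'_j=\theta_j\theta'_i.
\end{equation}
It is equivariant because both of its components are. The second identity is the required commutation relation for the pair $i,j$.

Let $j,l$ be distinct and different from $i$. Using \eqref{char} and the relations in $P$, we get
$$
\pi\theta_l\theta'_j=\theta_l\theta_ju,\qquad\theta_i\theta_l\theta'_j=\theta_l\theta_i\theta'_j=\theta_l\theta_j\theta'_i.
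$$
Both right hand sides are symmetric in $j$ and $l$, so \eqref{square} for $I=\{j,l\}$ gives $\theta_l\theta'_j=\theta_j\theta'_l$. Thus $(P',\theta')$ is a $D'$-torsor with truncation $P$, and it is functorial in $P$.

Conversely, let $Q$ be a $D'$-torsor with truncation $P$. Then \eqref{square} for $I=\emptyset$ is a natural isomorphism $Q\to P'$. It respects $\theta_i$ by construction. It respects the other $\theta_j$ because the identities \eqref{char}, which characterise $\theta'_j$, hold in $Q$. Hence $P\mapsto P'$ is a quasi-inverse of truncation.
\end{proof}

\subsection{Torsors and first cohomology}

Every $P\in\Tors(X,G)$ is a limit of fppf torsors $P_D$. Thus $P\to X$ is a cover in either sense, and $P$ is a torsor in $X_\fl$. Conversely, a torsor in $X_\fl$ is given by a descent datum on $\cO(G)\otimes_kR$ for some cover $R$. This datum commutes with the operators, so faithfully flat descent produces a difference algebra representing the torsor, as in \cite[Section~2]{BW1}. Hence, for both topologies, $\tH^1(X_\fl,G)$ is the set of isomorphism classes in $\Tors(X,G)$.

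\section{Cohomology of difference fields and curves}\label{s:app}

In this section we use pro-fppf covers, and abbreviate $\tH^n(k,G)=\tH^n((\spec k)_\fl,G)$.

\begin{corollary}
Suppose that $\forg{k}$ is perfect of cohomological dimension $d<\infty$. For every commutative difference algebraic group $G$,
$$
\tH^n(k,G)=0\ \ \text{ for }n>d+r.
$$
The bound is attained when the operators act trivially on $k$.
\end{corollary}

\begin{proof}
Let $E$ be a commutative affine algebraic group. Since $k$ is perfect, the fppf cohomology of $E$ is the Galois cohomology of $E(\bar k)$. The reduced identity component of $E_{\bar k}$ is the product of a torus and a unipotent group, so $E(\bar k)$ is uniquely divisible modulo torsion. Hence its Galois cohomology vanishes in degrees above $d$, and we apply \ref{syzygy}.

Suppose that all $\sigma_i$ are trivial on $k$. Choose a finite \'etale commutative $E$ with $\tH^d(\forg{k},E)\neq0$, and let $G$ be $E$ with trivial operators on $\cO(E)$. In \ref{comparison}, the Koszul differentials on $\tH^q(\forg{k},E)$ vanish. The corner term of the spectral sequence gives $\tH^{d+r}(k,G)\simeq\tH^d(\forg{k},E)\neq0$.
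\end{proof}

If $\forg{k}$ is algebraically closed, the groups $\psig{E}$ with $E$ algebraic have no higher cohomology over $k$. The last example then has no resolution by such groups of length less than $r$, so the length in \ref{syzygy} is optimal.

We call $G$ \emph{\'etale} if all the groups $G[s]$ are finite \'etale. For $r=1$, the field $k$ is \emph{difference closed} if every finite system of difference equations over $k$ that is solvable in a difference field extension is solvable in $k$. Such a field is algebraically closed.

\begin{corollary}\label{finite}
The set $\tH^1(k,G)$ is finite in each of the following cases:
\begin{enumerate}
\item $G$ is \'etale, and $\forg{k}$ has finitely many separable extensions of each degree;
\item $r=1$, the field $k$ is difference closed, and $G$ is any difference algebraic group.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) There are only finitely many \'etale $k$-algebras of each degree up to isomorphism, and finitely many maps between any two of them. Hence there are finitely many $G[s]$-torsors, each with finitely many choices of the maps $\theta_j$. Now apply \ref{torsors}.

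(2) By \cite[Proposition~6.13]{Wi}, the group of components $\pi_0G$ is an \'etale difference algebraic group. The kernel $G^o$ of $G\to\pi_0G$ is connected, so $\forg{G^o}$ is geometrically irreducible. By (1), it suffices to show that $\tH^1(k,G)\to\tH^1(k,\pi_0G)$ is injective.

The underlying scheme of a torsor has a $k$-point, being the limit of a sequence of surjections between non-empty schemes of finite type over an algebraically closed field. So every torsor is of the form $P_a=(\forg{G},\,g\mapsto a\varphi(g))$ with $a\in\tw{\sigma}{G}(k)$. An isomorphism $P_a\to P_b$ over a difference field $K$ is an element $h\in\forg{G}(K)$ with
$$
\sigma(h)=b\,\varphi(h)\,a^{-1}.
$$
Suppose that this equation has a solution $\bar h$ in $\forg{\pi_0G}(k)$, and let $Y\subseteq\forg{G}$ be the fibre over $\bar h$. It is a torsor of $\forg{G^o}$, hence irreducible. The map $h\mapsto b\varphi(h)a^{-1}$ sends $Y$ to $\tw{\sigma}{Y}$, which makes $\cO(Y)$ a difference $k$-algebra.

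The nilradical $\mathfrak n$ of $\cO(Y)$ is prime and stable under $\sigma$. Hence $\mathfrak p=\bigcup_j\sigma^{-j}\mathfrak n$ is a prime with $\sigma^{-1}\mathfrak p=\mathfrak p$. The fraction field of $\cO(Y)/\mathfrak p$ is then a difference field extension of $k$ over which $P_a\simeq P_b$.

By \ref{torsors}, the existence of an isomorphism $P_a\simeq P_b$ is equivalent to the solvability of the finite system $\sigma(\pi h)=\pi(b)\varphi(h)\pi(a)^{-1}$ with $h\in G[s]$. Since $k$ is difference closed, $P_a\simeq P_b$ over $k$.
\end{proof}

\begin{corollary}
Let $r=1$, let $\forg{k}$ be algebraically closed, and let $\forg{X}$ be a smooth connected affine curve over it, of Euler characteristic $\chi$. Let $G$ be \'etale and commutative, with the orders of all $G[s]$ invertible in $k$. Then the groups $\tH^n(X_\fl,G)$ are finite, they vanish for $n>2$, and
$$
\frac{\#\tH^0(X_\fl,G)\cdot\#\tH^2(X_\fl,G)}{\#\tH^1(X_\fl,G)}=\left(\frac{\#G[s]}{\#G[s-1]}\right)^{\chi}\quad\text{for }s\geq c.
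$$
\end{corollary}

\begin{proof}
A finite constant abelian group $E$ of invertible order has cohomology $E$ and $E^{1-\chi}$ on $\forg{X}$ in degrees $0$ and $1$, and none in higher degrees. Take the alternating product of the orders in \eqref{new}.
\end{proof}

The ratio in brackets is the limit degree of $G$. By contrast, the corresponding alternating product in \eqref{old} is always $1$ when $\forg{N}$ has finite total cohomology.

\section{Relation to earlier work}\label{s:lit}

\subsection{Work of Toma\v{s}i\'c}\label{failure}

Let $M=\N$, and take pro-fppf covers. Suppose that $G$ is commutative, $\forg{G}$ is flat of finite presentation, and $\varphi$ is invertible. Then $\varphi^{-1}$ makes $\forg{G}$ an object $N$ of $X_\fppf$, and $K(N)\simeq K(G)$. Theorem~\ref{comparison} gives
$$
\tH^n(X_\fppf,N)\simeq\tH^n(X_\fl,G)
$$
for all $n$. This confirms the expectation of \cite[22.2]{T} for such groups.

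For a general $G$, it is stated in \cite[20.2]{T} that torsors are classified by $\tH^1(X_\fppf,\tilde G)$, where $\tilde G$ is the object represented by $G$. We read $\tilde G$ as the internal functor of points. Thus $\tilde G(B)$ consists of the sequences of $A$-algebra maps $f_n:\cO(G)\to\varsigma^nB$ with $f_{n+1}(\sigma x)=f_n(x)\otimes1$, and $\sigma$ acts as the shift. With this reading the statement fails.

Let $A=k=\mathbb{C}(t_0,t_1,\dots)$ with $\sigma(t_j)=t_{j+1}$ and $\sigma$ trivial on $\mathbb{C}$. Let $G=\psig{\mu_2}$, with coordinates $y_j=\sigma^jy_0$. By \ref{basic} and Kummer theory,
$$
\tH^1(X_\fl,G)\simeq W=k^\times/(k^\times)^2,
$$
which is infinite.

On the other hand, $k$ is purely transcendental over $\sigma^n(k)$, so $\mu_2(\varsigma^nB)=\mu_2(B)$. A point of $\tilde G(B)$ is an array of elements $f_n(y_j)\in\mu_2(B)$ depending only on $j-n$. Hence $\tilde G$ is the constant sheaf with value $V=(\Z/2\Z)^{\Z}$, on which $\sigma$ is the shift. We have $V_\sigma=0$, so \eqref{old} gives $\tH^1(X_\fppf,\tilde G)\simeq(W\otimes V)^\sigma$. The irreducible polynomials, taken up to scalars, form a basis of $W$. The operator $\sigma$ maps this basis injectively into itself and preserves no finite non-empty subset. An invariant element of $W\otimes V$ has finite invariant support, so
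$$
\tH^1(X_\fppf,\tilde G)=0.
$$
Refining the topology does not recover the missing torsors. The element $t_0$ is not a square in $\varsigma B$ for any non-zero $k$-algebra $B$, so the torsor $y^2=t_0$ has no internal points over any such $B$.

\subsection{Work of Cha{\l}upnik--Kowalski}

The observation that difference group schemes do not give equivariant sheaves directly is due to \cite{CK}. The authors introduce \emph{right difference sheaves} $F\to\sigma^*F$, classify torsors by their cohomology, and define higher difference Galois cohomology. They have one operator, and their flat site consists of schemes locally of finite type. We claim no novelty for \eqref{lang} when $\forg{G}$ is of finite type, other than the interpretation of its terms as the cohomology of $X_\fl$.

\subsection{Work of Bachmayr--Wibmer}

Sheaves for faithfully flat covers of difference algebras appear in \cite{BW1}, along with the degree one case of \ref{basic}(2) for algebraic groups. For $r=1$, our $\tH^1(k,G)$ is their $\tH^1_\sigma(k,G)$, since both classify torsors. They compute this set for several classes of groups, while Theorem~\ref{torsors} describes it for every $G$ and every $r$.

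In \cite{BW2}, they characterise the ordinary difference fields of characteristic zero over which each torsor becomes trivial upon passing to a power of $\sigma$. They also show that, over a difference closed field, one power serves for all torsors of a given group. This is the closest result to \ref{finite}(2) that we know.

\subsection{Work of Wibmer and McGrath}

For $r=1$, Lemma~\ref{stab} is the stabilisation behind Wibmer's growth group \cite[Section~3]{Wi}. Finite presentation of difference algebraic groups was proved there for $r=1$, and by McGrath \cite{McG} for all $r$. Those results concern the equations defining $G$, which correspond to the first step of the resolution in \ref{syzygy}. What we add is control of all the higher syzygies, and of torsors.

\subsection{Sources of the methods}

The complex $K_s$ is modelled on Spencer's resolution for linear partial differential equations \cite{Sp}, and the use of a monomial order comes from the theory of Gr\"obner bases. The map $\sigma-\varphi$ generalises Lang's isogeny. The exactness of products in \ref{basic}(1) is the phenomenon exploited for the pro-\'etale topology in \cite{BS}.

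\begin{thebibliography}{99}

\bibitem{BW1} A.~Bachmayr and M.~Wibmer. Torsors for difference algebraic groups. arXiv:1607.07035.

\bibitem{BW2} A.~Bachmayr and M.~Wibmer. Trivializing torsors for difference algebraic groups. arXiv:2509.22095.

\bibitem{BaW} H.-J.~Baues and G.~Wirsching. Cohomology of small categories. \emph{J. Pure Appl. Algebra}, 38:187--211, 1985.

\bibitem{BS} B.~Bhatt and P.~Scholze. The pro-\'etale topology for schemes. \emph{Ast\'erisque}, 369:99--201, 2015.

\bibitem{CK} M.~Cha{\l}upnik and P.~Kowalski. Difference sheaves and torsors. arXiv:1912.06886.

\bibitem{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie. \emph{Publ. Math. IH\'ES}, 28, 1966.

\bibitem{Leech} J.~Leech. $\mathcal{H}$-coextensions of monoids. \emph{Mem. Amer. Math. Soc.}, 157, 1975.

\bibitem{McG} O.~McGrath. Dimension polynomials for affine partial difference algebraic groups. arXiv:2511.20350.

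\bibitem{Sp} D.~C.~Spencer. Overdetermined systems of linear partial differential equations. \emph{Bull. Amer. Math. Soc.}, 75:179--239, 1969.

\bibitem{Stacks} The Stacks Project Authors. \emph{The Stacks Project}.

\bibitem{T} I.~Toma\v{s}i\'c. A topos-theoretic view of difference algebra. arXiv:2001.09075.

\bibitem{Wa} W.~C.~Waterhouse. \emph{Introduction to affine group schemes}. Graduate Texts in Mathematics 66. Springer, 1979.

\bibitem{Wi} M.~Wibmer. Finiteness properties of affine difference algebraic groups. arXiv:1405.6603.

\end{thebibliography}

\end{document}
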